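\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\l}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\tS}{\tilde S}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Gradient NLW in four and more space dimensions]{Gradient NLW on curved background in four and more space dimensions: sharp and endpoint regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

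\begin{abstract}
We prove that wave equations with a generic quadratic gradient nonlinearity on a nonsmooth curved background are locally well-posed in $H^s\times H^{s-1}$ for $s>\max\{\frac n2,\frac{n+5}4\}$, in every space dimension $n\geq4$. We also reach the endpoint in $\ell^1$ Besov spaces, with a logarithmic correction when $n=5$. For $n=4,5$ two derivatives of the metric in $L^1L^\infty$ suffice. The proof rests on a bilinear normal form, together with a class of test functions which this normal form reproduces.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the low regularity Cauchy problem
\begin{equation}\label{eq}
\Box_g u=\Gamma(u)(\nabla u)^2,\qquad u[0]:=(u(0),\p_tu(0))=\phi
\end{equation}
in $[0,1]\times\R^n$. The unknown is real, and may be vector valued. The right hand side is a quadratic form in $\nabla u=\nabla_{t,x}u$ whose coefficients are smooth functions of $u$. No null condition is imposed. The operator
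\[
\Box_g=\p_t^2+2g^{0j}\p_j\p_t+g^{ij}\p_i\p_j,\qquad 1\leq i,j\leq n,
\]
has real coefficients $g(t,x)$, about which we always assume that
\begin{equation}\label{hyp}
|\xi|_g^2:=(g^{0j}\xi_j)^2-g^{ij}\xi_i\xi_j\gtrsim|\xi|^2,\qquad g,\nabla g\in L^\infty,\qquad \nabla^2g\in L^1L^\infty .
\end{equation}

On Minkowski space the problem is locally well-posed in $H^s\times H^{s-1}$ when
\[
s>s_n:=\max\Big\{\frac n2,\frac{n+5}4\Big\}.
\]
This is due to Ponce-Sideris \cite{PS} for $n=3$, to Zhou \cite{Z} for $n=2,4$ (see also Foschi-Klainerman \cite{FK}), and to Tataru \cite{T5} for $n\geq5$. The first exponent is dictated by scaling and the second by Lindblad's examples \cite{L}; see also Liu-Wang \cite{LW}. For $n\geq6$ Sterbenz \cite{St} reached the critical space $\dot B^{n/2}_{2,1}$, globally in time for small data, and suggested that this may be impossible for $n=5$.

Less is known on a curved background. Tataru's Strichartz estimates \cite{T3} hold under \eqref{hyp}, but for $n\geq4$ their direct application stops at $s>\frac{n+1}2$. Geba and Tataru \cite{GT} obtained the sharp range $s>\frac94$ for $n=4$, under the stronger hypothesis $\nabla^2g\in L^2L^\infty$. Under that same hypothesis, and with the help of a null structure, subcritical wave maps were treated by Geba \cite{G} for $3\leq n\leq5$ and by Gavrus-Jao-Tataru \cite{GJT} for $n=2$. For a generic nonlinearity we know of no later improvement of \cite{GT}, and of no result below $\frac{n+1}2$ when $n\geq5$.

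With two derivatives on $g$ the linear theory is confined to $s\leq3$, here as in \cite{GT}. For larger $s$ we use the condition
\begin{equation}\label{hypk}
\nabla_x^kg\in L^1L^\infty,\qquad k\geq2\ \text{an integer},
\end{equation}
which for $k=2$ is part of \eqref{hyp}. Our first result recovers the whole Minkowski range.

\begin{theorem}\label{main}
Let $n\geq4$ and $s>s_n$. Assume \eqref{hyp}, and \eqref{hypk} with $k\geq s-1$. Then \eqref{eq} is locally well-posed in $\cH=H^s\times H^{s-1}$.
\end{theorem}

Thus \eqref{hyp} alone suffices for $n=4$, $\frac94<s\leq3$, and for $n=5$, $\frac52<s\leq3$. The second result concerns the endpoint $s=s_n$. For dyadic $\l\geq1$ let $S_\l$ be the Littlewood-Paley projections, and set
\[
\Theta_\l=\l^{\frac54}\ \ (n=4),\qquad \Theta_\l=\l^{\frac32}(1+\ln\l)\ \ (n=5),\qquad \Theta_\l=\l^{\frac n2-1}\ \ (n\geq6).
\]

\begin{theorem}\label{endpoint}
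Let $n\geq4$. Assume \eqref{hyp}, and \eqref{hypk} with $k>s_n-1$. Then \eqref{eq} is locally well-posed in the space $\cH$ with norm
\[
\sum_\l\Theta_\l\big(\l\|S_\l\phi_0\|_{L^2}+\|S_\l\phi_1\|_{L^2}\big).
\]
In particular, for $n=4$ it is locally well-posed in $B^{9/4}_{2,1}\times B^{5/4}_{2,1}$ under \eqref{hyp} alone, and for $n\geq6$ in the critical space $B^{n/2}_{2,1}\times B^{n/2-1}_{2,1}$.
\end{theorem}

Well-posedness means that for each $\phi\in\cH$ there is $T>0$ such that all data near $\phi$ have solutions with $u[\cdot]\in C([0,T];\cH)$. These are unique in the class $X$ described below and depend on the data in a Lipschitz manner. In Theorem~\ref{main}, and in Theorem~\ref{endpoint} for $n=4$, the time $T$ is uniform and the dependence is Lipschitz on each ball of $\cH$. In the remaining cases $T$ may depend on the profile of $\phi$, and $T=1$ for small data.

For $n=4,5$ we have not found Theorem~\ref{endpoint} in the literature even for constant coefficients. Section~\ref{sec:opt} shows that the quadratic Picard iterate becomes unbounded if the $\ell^1$ summation is relaxed, or if the logarithm is dropped when $n=5$. We do not determine the best power of that logarithm, which lies between $\frac12$ and $1$.

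The difficult interaction is the one between a low frequency wave and a high frequency wave. We remove its nonresonant part by a normal form in the sense of Shatah \cite{Sh}. A related device, the inversion of an elliptic symbol on the low frequency factor, is central in \cite{GT}, where each factor is localized to sectors moving with the Hamilton flow. We localize only the angle between the two frequencies. The large commutators then cancel, and no information on the flow is needed.

The normal form returns the source term of the low frequency wave, paired with a function which lies in $L^1_x$ on angular sectors. We build such test functions into the norm of the source terms, and show that the normal form reproduces them. They are a variable coefficient, dual version of the $L^1L^\infty$ sector norms of \cite{T5,St}, which go back to Klainerman-Tataru \cite{KT}. We also borrow the spaces of bounded $2$-variation from Koch-Tataru \cite{KoT} and Hadac-Herr-Koch \cite{HHK}, and the truncation of the coefficients at frequency $\sqrt\l$ from Smith \cite{Sm}.

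Both theorems come from one fixed point argument on $I=[0,T]$, $T\leq1$. We construct a Banach space $Y\subset L^1L^2$ and let $X$ consist of the functions $u\in C(I;H^1)\cap C^1(I;L^2)$ for which
\[
\|u\|_X=\|u[0]\|_\cH+\|\Box_gu\|_Y<\infty .
\]
By the $H^1$ theory for Lipschitz coefficients, $X$ is isomorphic to $\cH\times Y$. We also construct a space of multipliers $\cF$ and a seminorm $[u]\lesssim\|u\|_X$ so that, uniformly in $T$,
\begin{align}
\|u[\cdot]\|_{C(I;\cH)}&\lesssim\|u\|_X,\label{en}\\
\|ff'\|_\cF&\lesssim\|f\|_\cF\|f'\|_\cF,\label{alg}\\
\|\Gamma(u)\|_\cF&\leq C(\Gamma,\|u\|_X)\qquad\text{for all smooth }\Gamma,\label{moser}\\
\|f\,\nabla u\,\nabla u'\|_Y&\lesssim\|f\|_\cF[u][u'].\label{bil}
\end{align}
Restriction to subintervals is bounded in $X$, and for fixed $u$ the seminorm $[u]$ tends to zero with the length of the subinterval. In Theorem~\ref{main}, and in Theorem~\ref{endpoint} for $n=4$, we have $[u]\lesssim T^\delta\|u\|_X$ with $\delta>0$.

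These facts imply the theorems. Taking $\Gamma$ linear in \eqref{moser} gives $\|u\|_\cF\lesssim\|u\|_X$. Write $\Gamma(u)-\Gamma(u')=(u-u')\tilde\Gamma(u,u')$ with $\tilde\Gamma$ smooth. On the ball of radius $R$ in $X$, the nonlinearity $\mathcal N$ in \eqref{eq} then satisfies
\begin{equation}\label{lip}
\|\mathcal N(u)\|_Y\leq C_R[u]^2,\qquad
\|\mathcal N(u)-\mathcal N(u')\|_Y\leq C_R([u]+[u'])\|u-u'\|_X .
\end{equation}
When the factor $T^\delta$ is available, the Picard map is a contraction of this ball for all data of norm at most $R/2$, provided $T$ is small in terms of $R$. Otherwise let $u^{lin}$ be the free wave with data $\phi$, and $R=\|\phi\|_\cH+1$. Choose $\varepsilon$ small in terms of $R$, and then $T$ so that $[u^{lin}]\leq\varepsilon$. On the ball $\|u-u^{lin}\|_X\leq\varepsilon$ we have $[u]\lesssim\varepsilon$, so the Picard map is a contraction of it for all data within $\varepsilon/2$ of $\phi$. For $\phi=0$ this works with $T=1$. In both situations \eqref{lip} gives the Lipschitz dependence. It also gives uniqueness in $X$, when applied on a short interval starting at the last time up to which two solutions agree.

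In the setting of Theorem~\ref{main} we will have $L^1H^{s-1}\subset Y$. Hence $X$ contains every $H^s$ solution with $\nabla u\in L^1L^\infty$, and our solutions agree with the classical ones.

Section~\ref{sec:sp} defines the spaces and proves \eqref{en}. Section~\ref{sec:str} contains the Strichartz estimates and the proofs of \eqref{alg} and \eqref{moser}, and reduces \eqref{bil} to a trilinear estimate. The normal form is constructed in Section~\ref{sec:nf} and the trilinear estimate is proved in Section~\ref{sec:tri}. Apart from energy estimates, the outside results we use are the Strichartz estimates of \cite{T3} and Calder\'on's commutator theorem \cite{C}.

\section{The spaces $X$ and $Y$}\label{sec:sp}

Mixed norms are taken over $I\times\R^n$, while $\|\cdot\|_p$ and $\la\cdot,\cdot\ra$ refer to $L^p(\R^n)$ and $L^2(\R^n)$. Implicit constants never depend on $T$. We put $D=-i\nabla_x$, $D_t=-i\p_t$ and
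\[
h(t)=1+\|\nabla^2g(t)\|_\infty+\|\nabla_x^kg(t)\|_\infty\in L^1(0,1).
\]

The numbers $\l,\mu,\nu,d\geq1$ are dyadic, and all frequency localizations are spatial. Let $S_{\leq\l}=\varphi(D/\l)$, where $\varphi$ is a radial cutoff which equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. Then $S_1=S_{\leq1}$, $S_\l=S_{\leq\l}-S_{\leq\l/2}$ and $u_\l=S_\l u$. The radial multiplier $\tS_\l=\tilde s(D/\l)$ has symbol $1$ on $\{\l/4\leq|\xi|\leq4\l\}$ and is supported in $\cA_\l=\{\l/8\leq|\xi|\leq8\l\}$. A function is \emph{at frequency $\l$} if its spectrum lies in $\{2^{-8}\l\leq|\xi|\leq2^8\l\}$. The frequencies below $\l_0=2^{30}$ will be handled by energy estimates alone.

A function $b(t,x)$ is called a \emph{coefficient} if $|b|+|\nabla b|\lesssim1$ and $|\nabla_x^2b|\lesssim h(t)$. Its truncation $b^{(\l)}=S_{\leq\sqrt\l}\,b$ is again a coefficient, and
\begin{equation}\label{trunc}
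\l|b-b^{(\l)}|+\l^{\frac12}|\nabla_x(b-b^{(\l)})|\lesssim h(t).
\end{equation}
A \emph{symbol of order $j$} has the form $p=\mathbf p(g(t,x),\xi)$, where $\mathbf p(G,\xi)$ is homogeneous of degree $j$ in $\xi$, and smooth for $\xi\ne0$ and $G$ near the closure of the range of $g$. A cutoff and a Fourier expansion in $G$ give
\begin{equation}\label{sep}
p=\sum_\ell b_\ell(t,x)\kappa_\ell(\xi).
\end{equation}
Here the $b_\ell$ are coefficients whose bounds grow polynomially in $\ell$, and the $\kappa_\ell$ decay rapidly in every $C^m(S^{n-1})$. It is therefore enough to check estimates for a single term. We write
\[
\Op(p)=\sum b_\ell\,\kappa_\ell(D),\qquad\Op_\l(p)=\sum b_\ell^{(\l)}\kappa_\ell(D).
\]

Let $\chi\in C_0^\infty(\R^n\setminus0)$, and let $\kappa$ be smooth and homogeneous of degree one. In the $L^2$ operator norm,
\begin{equation}\label{cald}
\l\|[\chi(D/\l),f]\|+\|[\kappa(D),f]\|\lesssim\|\nabla_xf\|_\infty .
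\end{equation}
The first bound is read off from the kernel, and the second is Calder\'on's theorem \cite{C}. By \eqref{trunc} and \eqref{cald}, if $p,p'$ have orders $j,j'$ and $v$ is at frequency $\l\geq\l_0$, then
\begin{equation}\label{comp}
\begin{split}
\|\Op_\l(p)v-\Op(p)v\|_2&\lesssim h\l^{j-1}\|v\|_2,\\
\|\Op_\l(p)\Op_\l(p')v-\Op(pp')v\|_2&\lesssim h\l^{j+j'-1}\|v\|_2 .
\end{split}
\end{equation}

The characteristic roots of $\Box_g$ are $a^\pm=-g^{0j}\xi_j\pm|\xi|_g$. For a sign $\sigma$ we set
\[
A^\sigma=\tfrac12\big(\Op(a^\sigma)+\Op(a^\sigma)^*\big),\qquad L^\sigma=D_t-A^\sigma,
\]
and omit $\sigma$ when it is clear. By \eqref{cald}, $A-\Op(a)$ is bounded on $L^2$. Moreover
\begin{gather}
\|\chi(D/\l)(A-\Op_\l(a))\|+\|(A-\Op_\l(a))\chi(D/\l)\|\lesssim h,\label{Atrunc}\\
\|[L,f]\|\lesssim\|\nabla f\|_\infty,\qquad\|[L,\chi(D/\l)]\|\lesssim1.\label{Lcom}
\end{gather}
For \eqref{Atrunc} one commutes $\kappa(D)$ next to $\chi(D/\l)$ and applies \eqref{trunc}. For the last bound one writes $[b,\chi]\kappa=[b,\chi\kappa]-\chi[b,\kappa]$.

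The operator $A$ is symmetric, and $[\nabla_x,A]:H^1\to L^2$ has norm $O(h)$. Thus the energy method gives unitary propagators $U^\sigma(t,t')$ for $L^\sigma$. If $z\in C(I;L^2)$ and $Lz\in L^1L^2$, then $\p_t(U(0,t)z)=iU(0,t)Lz$.

For $v:I\to L^2$ let $\tilde v(t)=U^\sigma(0,t)v(t)$, and define
\[
\|v\|_{V_\sigma}=\sup_t\|v(t)\|_2+\sup_{t_0<\dots<t_J}\Big(\sum_j\|\tilde v(t_j)-\tilde v(t_{j-1})\|_2^2\Big)^{\frac12}.
\]

\begin{lemma}\label{V}
a) For each $d$ there is a splitting $v=v_{<d}+v_{>d}$ with $v_{<d}\in C(I;L^2)$ and
\[
\|v_{<d}\|_{L^\infty L^2}+d^{-1}\|Lv_{<d}\|_{L^\infty L^2}+d^{-\frac12}\|Lv_{<d}\|_{L^2L^2}+d^{\frac12}\|v_{>d}\|_{L^2L^2}\lesssim\|v\|_V .
\]
b) For a family $M(t)$ of operators on $L^2$ and any $\nu\geq1$,
\[
\|M\|_{V\to V}\lesssim\sup_t\|M(t)\|+\Big(\int_I\nu\|M\|^2+\nu^{-1}\|[L,M]\|^2\,dt\Big)^{\frac12}.
\]
c) If $z\in C(I;L^2)$ and $Lz\in L^1L^2$, then
\[
\|z\|_V\lesssim\|z(0)\|_2+\sup_{\|\psi\|_V\leq1}\Big|\int_I\la Lz,\psi\ra dt\Big| .
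\]
\end{lemma}

\begin{proof}
a) Extend $\tilde v$ by zero. Summing along arithmetic progressions of step $t'$ gives
\[
\|\tilde v(\cdot+t')-\tilde v\|_{L^2(\R;L^2)}^2\lesssim|t'|\,\|v\|_V^2 .
\]
Define $\tilde v_{<d}$ by convolving $\tilde v$ with a smooth probability density on the time scale $d^{-1}$. The $L^\infty L^2$ bounds are clear. The other two follow from the last inequality, since the derivative of the density has mean zero.

b) The family $\tilde M=U(0,t)MU(t,0)$ has derivative $iU(0,t)[L,M]U(t,0)$. For $t'<t$ we claim that
\[
\|\tilde M(t)-\tilde M(t')\|^2\lesssim\int_{t'}^t\nu\|M\|^2+\nu^{-1}\|[L,M]\|^2 .
\]
If $t-t'\leq\nu^{-1}$ this is Cauchy-Schwarz. Otherwise compare each of $\tilde M(t)$, $\tilde M(t')$ with its average over a subinterval of length $\nu^{-1}$ adjacent to $t$, respectively $t'$. The claim bounds the $2$-variation of $\tilde M$, and the product rule for increments bounds that of $\tilde M\tilde v$.

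c) Given a partition, test $Lz$ against $\psi=\sum_j1_{[t_{j-1},t_j)}U(t,0)y_j$ with $\sum\|y_j\|_2^2\leq1$. These functions satisfy $\|\psi\|_V\lesssim1$.
\end{proof}

To a frequency $\l\geq\l_0$ and a modulation $d$ we attach the angle and the Bernstein constant
\[
\alpha(\l,d)=\min\{1,(d/\l)^{\frac12}\},\qquad N(\l,d)=\big(\alpha(\l,d)^{n-1}\l^n\big)^{\frac12}.
\]
An \emph{$\alpha$-sector} at frequency $\l$ is a set $\{|\xi|\approx\l,\ |\xi/|\xi|-\omega|\lesssim\alpha\}$. For $\alpha=\alpha(\l,d)$ it has volume $O(N(\l,d)^2)$, and smooth cutoffs adapted to it have kernels of size $O(1)$ in $L^1$. Since $\sqrt\l\leq\alpha\l$, multiplication by $b^{(\l)}$ only enlarges such a sector by a fixed factor.

For each $\alpha$ fix a smooth partition of unity $\chi^\alpha_\omega$, homogeneous of degree zero and adapted to boundedly overlapping caps of radius $\approx\alpha$. For $\psi$ with spectrum in $\cA_\l$ we define
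\[
\|\psi\|_{E_{\l,d}}=N\sum_\omega\|\chi_\omega^\alpha(D)\psi\|_1,\qquad\alpha=\alpha(\l,d),\quad N=N(\l,d).
\]
Bernstein's inequality gives, with $p'$ the dual exponent of $p\geq2$,
\begin{equation}\label{Ebern}
\sum_\omega\|\chi_\omega^\alpha(D)\psi\|_{p'}\lesssim N^{\frac2p-1}\|\psi\|_{E_{\l,d}},\qquad\text{in particular}\quad\|\psi\|_2\lesssim\|\psi\|_{E_{\l,d}}.
\end{equation}
If each $\psi_j$ has its spectrum in an $\alpha$-sector within $\cA_\l$, then
\begin{equation}\label{Esum}
\Big\|\sum\psi_j\Big\|_{E_{\l,d}}\lesssim N\sum\|\psi_j\|_1 .
\end{equation}

\begin{definition}\label{test}
For $\l\geq\l_0$, the class $\cT_\l^\sigma$ consists of two types of functions.

(i) Wave type: $\|\psi\|_{V_\sigma}\leq1$.

(ii) Sector type, with some modulation $d\geq1$: $\psi\in C(I;L^2)$ and $L^\sigma\psi=\psi_1+\psi_2$, where $\psi$ and $\psi_1$ have spectrum in $\cA_\l$ and
\[
\|\psi\|_{L^\infty E_{\l,d}}\leq1,\qquad\|\psi_1\|_{L^\infty E_{\l,d}}\leq d,\qquad\|\psi_2\|_{L^1L^2}\leq1 .
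\]
We set $Y_\l=L^1L^2$ for $\l<\l_0$, and otherwise
\[
\|F\|_{Y_\l}=\l^{-\frac12}\|F\|_{L^1L^2}+\sup_{\psi\in\cT_\l^+\cup\cT_\l^-}\Big|\int_I\la F,\psi\ra dt\Big|,\qquad
\|z\|_{X_\l^\sigma}=\|z(0)\|_2+\|L^\sigma z\|_{Y_\l}.
\]
Let $(W_\l,r)=(\l^{s-1},2)$ in Theorem~\ref{main} and $(W_\l,r)=(\Theta_\l,1)$ in Theorem~\ref{endpoint}. Then
\[
\|F\|_Y=\big\|W_\l\|F_\l\|_{Y_\l}\big\|_{\ell^r}.
\]
\end{definition}

All test functions are bounded in $L^\infty L^2$, so $\|F\|_{Y_\l}\lesssim\|F\|_{L^1L^2}$. Hence
\begin{equation}\label{L1L2}
\|F\|_Y\lesssim W_\nu\|F\|_{L^1L^2}\qquad\text{if $F$ has spectrum in }\{|\xi|\lesssim\nu\}.
\end{equation}
The first term of the $Y_\l$ norm ensures that $Y$ is complete and embeds in $L^1L^2$. By Lemma~\ref{V}(c) we have $\|z\|_{V_\sigma}\lesssim\|z\|_{X^\sigma_\l}$. In both theorems $W_\l\gtrsim\Theta_\l\geq\l^{\frac n2-1}$, and $\sum\Theta_\l c_\l\lesssim\|W_\l c_\l\|_{\ell^r}$ for all $c_\l\geq0$.

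\begin{lemma}\label{inv}
a) Let $\l\geq\l_0$, let $b$ be a coefficient and let $\chi\in C_0^\infty(\cA_1)$. Then $M=\chi(D/\l)b^{(\l)}$ maps $\cT^\sigma_\l$ into a fixed multiple of itself. Consequently, for symbols $p$ of order zero,
\[
\|\Op_\l(p)F_\l\|_{Y_\l}\lesssim\|F_\l\|_{Y_\l}.
\]
b) Restriction to a subinterval of $I$ is bounded in $Y_\l$, uniformly.
\end{lemma}

\begin{proof}
a) By \eqref{Lcom} the commutator $[L,M]$ is bounded on $L^2$. For the wave type apply Lemma~\ref{V}(b) with $\nu=1$. For the sector type, $M$ is bounded on $E_{\l,d}$ by \eqref{Esum}, and
\[
LM\psi=M\psi_1+(M\psi_2+[L,M]\psi).
\]
The adjoint of $\Op_\l(p)\tS_\l$ is a rapidly convergent sum of such operators $M$.

b) Extend test functions of wave type by zero. Multiply those of sector type by smooth time cutoffs which increase to the indicator of the subinterval and whose derivatives have $L^1$ norm at most $2$. The extra term is added to $\psi_2$.
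\end{proof}

For $u\in X$ with $\Box_gu=F$ we put $Q_\l=\Box_{g^{(\l)}}u_\l-F_\l$ and
\[
c_\l=c_\l(u)=\|u_\l\|_{L^\infty L^2}+\|\nabla u_\l\|_{L^\infty L^2}+\|F_\l\|_{Y_\l}+\|Q_\l\|_{L^1L^2}.
\]
The next statement implies \eqref{en}, and also the boundedness of restrictions in $X$.

\begin{prop}\label{lin}
We have $\|W_\l c_\l\|_{\ell^r}\lesssim\|u\|_X$. For $\l\geq\l_0$, each component of $\nabla u_\l$ is a sum $w^++w^-$, where $w^\pm$ have spectrum in $\{\l/4\leq|\xi|\leq4\l\}$ and $\|w^\pm\|_{X_\l^\pm}\lesssim c_\l$.
\end{prop}

\begin{proof}
For $\l\geq\l_0$ the vector $\mathbf u=(|D|u_\l,D_tu_\l)$ solves
\[
D_t\mathbf u=\Op_\l(P)\mathbf u-\binom0{F_\l+Q_\l},\qquad
P=\begin{pmatrix}0&|\xi|\\-g^{ij}\xi_i\xi_j/|\xi|&-2g^{0j}\xi_j\end{pmatrix}.
\]
The eigenvalues of $P$ are $a^\pm$, and its spectral projections $\Pi^\pm$ are symbols of order zero. A component of $\nabla u_\l$ has the form $\pi(D)\mathbf u$, with a row vector $\pi(\xi)$ homogeneous of degree zero. We take $w^\pm=\Op_\l(\pi\Pi^\pm)\mathbf u$. Since $\Pi^\pm P=a^\pm\Pi^\pm$, from \eqref{comp} and \eqref{Atrunc} we get
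\[
\Big\|L^\pm w^\pm+\Op_\l(\pi\Pi^\pm)\binom0{F_\l}\Big\|_2\lesssim\|Q_\l\|_2+h\,e_\l,\qquad e_\l(t)=\|\nabla u_\l(t)\|_2 .
\]
Lemma~\ref{inv}(a) now gives the bound for $w^\pm$. Testing against $1_{[0,t]}U^\pm(\cdot,0)y$ with $\|y\|_2=1$, it also gives
\begin{equation}\label{gron}
e_\l(t)\lesssim e_\l(0)+\|F_\l\|_{Y_\l}+\int_0^t\big(\|Q_\l\|_2+h\,e_\l\big)dt' .
\end{equation}

Next we prove the fixed time bound
\begin{equation}\label{Q}
\big\|W_\l\|Q_\l\|_2\big\|_{\ell^r}\lesssim h\,\|W_\l e_\l\|_{\ell^r}.
\end{equation}
The function $Q_\l$ is a sum of terms $b^{(\l)}S_\l f-S_\l(bf)$, with $b$ an entry of $g$ and $f$ a component of $\nabla_x\nabla u$. Thus $\|f_\nu\|_2\lesssim\nu e_\nu$. We consider the contribution of each $f_\nu$.

(i) $\nu\approx\l$. By \eqref{trunc} and \eqref{cald} it is $O(he_\nu)$.

(ii) $\nu\gg\l$. Only the frequencies $\gtrsim\nu$ of $b$ occur, so it is $O(h\nu^{-1}e_\nu)$. This is summable because $W_\l\lesssim(\nu/\l)^{1/2}W_\nu$.

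(iii) $\nu\ll\l$. We may replace $b$ by $b_{>\nu}=b-S_{\leq\nu}b$, which satisfies $|\nabla_x^jb_{>\nu}|\lesssim h\nu^{j-k}$ for $j\leq k$. Hence
\[
\sum_{\l\gg\nu}\l^{2k}\|S_\l(bf_\nu)\|_2^2\lesssim\|\nabla_x^k(b_{>\nu}f_\nu)\|_2^2\lesssim h^2\nu^2e_\nu^2 .
\]
By the assumptions on $k$, the sequence $(W_\l\l^{-k})_{\l\geq\nu}$ has norm $O(W_\nu\nu^{-k})$ in $\ell^\infty$ if $r=2$, and in $\ell^2$ if $r=1$. So $f_\nu$ contributes $O(h\nu^{1-k}W_\nu e_\nu)$ to the left side of \eqref{Q}, which is summable in $\nu$.

The same proof applies, uniformly in $\nu_0$, to the weights $\min\{W_\l,W_{\nu_0}(\nu_0/\l)^{1/2}\}$. For these the right side of \eqref{Q} is finite, because $u$ has finite energy. Take the weighted $\ell^r$ norm of \eqref{gron}, using the $H^1$ energy estimate for $\l<\l_0$. Then apply Gronwall's lemma and let $\nu_0\to\infty$. The result is
\[
\sup_t\|W_\l e_\l(t)\|_{\ell^r}\lesssim\|u\|_X .
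\]
Inserting this in \eqref{Q} and \eqref{gron}, with the supremum in $t$ now taken first, we obtain the bound for $c_\l$.
\end{proof}

\section{Strichartz estimates and nonlinear bounds}\label{sec:str}

We use the following result, including its endpoint $p=2$.

\begin{theorem}[Tataru \cite{T3}]\label{tat}
Let $n\geq4$ and assume \eqref{hyp}. Let $2\leq p\leq\infty$, $2\leq\rho<\infty$ and $\frac2p+\frac{n-1}\rho\leq\frac{n-1}2$. Then solutions of $\Box_gu=0$ satisfy
\[
\big\||D|^{-\frac n2+\frac n\rho+\frac1p}\nabla u\big\|_{L^pL^\rho}\lesssim\|u[t_0]\|_{H^1\times L^2},\qquad t_0\in I .
\]
\end{theorem}

\begin{lemma}\label{str}
Let $(p,\rho)$ be as above with $p<\infty$, and let $\l\geq\l_0$. If $z$ has spectrum in $\{\l/4\leq|\xi|\leq4\l\}$, then
\[
\|z\|_{L^pL^\rho}\lesssim\l^{\frac n2-\frac n\rho-\frac1p}\|z\|_{X^\sigma_\l}.
\]
\end{lemma}

\begin{proof}
Denote the power of $\l$ by $\varkappa$. First let $v=\tS_\l U^\sigma(t,0)y$ with $\|y\|_2=1$, so that $\|Lv\|_2\lesssim1$. The vector $\mathbf e=(1,a^\sigma/|\xi|)$ satisfies $P\mathbf e=a^\sigma\mathbf e$. By \eqref{comp} and \eqref{Atrunc}, the function $\mathbf v=\Op_\l(\mathbf e)v=(v,v_2)$ obeys
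\[
\|D_t\mathbf v-\Op(P)\mathbf v\|_2\lesssim h ,
\]
and the first component of this error is at frequency $\l$. So $(|D|^{-1}v,iv_2)$ solves the first order system for $\Box_g$ with a source of size $O(1)$ in $L^1(H^1\times L^2)$. Duhamel's formula and Theorem~\ref{tat} give $\|v\|_{L^pL^\rho}\lesssim\varkappa$.

For $H\in L^{p'}L^{\rho'}$ set $\psi(t)=\int_t^TU^\sigma(t,t')\tS_\l H(t')dt'$. By the dual of the bound just proved, the increment of $\tilde\psi$ over an interval $J$ is $O(\varkappa\|H\|_{L^{p'}(J;L^{\rho'})})$. As $p'\leq2$, this yields $\|\psi\|_{V_\sigma}\lesssim\varkappa\|H\|_{L^{p'}L^{\rho'}}$. The lemma follows from the identity
\[
\int_I\la z,H\ra dt=\la z(0),\psi(0)\ra+i\int_I\la Lz,\psi\ra dt .\qedhere
\]
\end{proof}

The endpoint pair is $(2,q)$, and it costs $\gamma$ derivatives, where
\[
q=\frac{2(n-1)}{n-3},\qquad\gamma=\frac n{n-1}-\frac12 .
\]
These exponents satisfy
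\begin{equation}\label{num}
N(\l,d)^{\frac2q}\l^\gamma=N(\l,d)\min\{d,\l\}^{-\frac12}.
\end{equation}
The gain from the length of the time interval is recorded by
\[
\tau_\l=T^{\frac14}\quad(n=4),\qquad\tau_\l=\min\{1,T\l\}^{\frac12}\quad(n\geq5).
\]
In all dimensions $\tau_\l$ is nondecreasing in $\l$, and
\begin{equation}\label{tau}
\min\{1,T\l\}^{\frac12}\l^{\frac n2-1}\leq\tau_\l\Theta_\l .
\end{equation}

\begin{corollary}\label{cor}
For $u\in X$ and all $\l\geq1$,
\[
\|\nabla u_\l\|_{L^2L^\infty}\lesssim\min\{1,T\l\}^{\frac12}\l^{\frac{n-1}2}c_\l,\qquad
\|\nabla u_\l\|_{L^2L^4}\lesssim(\tau_\l\Theta_\l)^{\frac12}c_\l .
\]
\end{corollary}

\begin{proof}
If $T\l\leq1$ or $\l<\l_0$, use the $L^\infty L^2$ bound, Bernstein's inequality and \eqref{tau}. Otherwise use Proposition~\ref{lin} and Lemma~\ref{str}. For the first bound take the pair $(2,q)$ and apply Bernstein's inequality. For the second take $(2,4)$ if $n\geq5$, and $(\frac83,4)$ with H\"older's inequality in time if $n=4$.
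\end{proof}

The factor $\Gamma(u)$ will be treated as a multiplier, so that we never need to place it in $X$. We define
\[
\|f\|_\cF=\|f\|_{L^\infty}+\sum_\pm\|f\|_{V_\pm\to V_\pm}+\sup_\l W_\l\|\nabla_xf_\l\|_{L^\infty L^2}.
\]

\begin{prop}
The estimates \eqref{alg} and \eqref{moser} hold.
\end{prop}

\begin{proof}
In \eqref{alg} only the last term of the norm needs comment. For $\l\leq16$ use the Leibniz rule. For larger $\l$, one factor in $S_\l(ff')$ has frequency above $\l/16$. We put that factor in $L^2$ and the other in $L^\infty$.

For \eqref{moser} we let constants depend on $\Gamma$ and $\|u\|_X$. Note that $\|u_\nu\|_{L^\infty}\lesssim\nu^{\frac n2-1}c_\nu$, which is summable. We use the standard telescoping series
\[
\Gamma(u)=\Gamma(0)+\sum_\nu f^\nu,\qquad f^\nu=\Gamma(S_{\leq\nu}u)-\Gamma(S_{\leq\nu}u-u_\nu).
\]
Each $f^\nu$ is the product of $u_\nu$ and a function whose spatial derivatives of order $j$ are $O(\nu^j)$. Hence for every $j$
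\[
\|\nabla_xS_\l f^\nu\|_2\lesssim\frac\l\nu\min\Big\{1,\frac\nu\l\Big\}^jc_\nu .
\]
For large $j$ the sum over $\nu$ is $O(W_\l^{-1})$. Further, Lemma~\ref{V}(b), \eqref{Lcom} and Corollary~\ref{cor} give
\[
\begin{split}
\|f^\nu\|_{V_\pm\to V_\pm}&\lesssim\|u_\nu\|_{L^\infty}+\nu^{\frac12}\|u_\nu\|_{L^2L^\infty}+\nu^{-\frac12}\sum_{\mu\leq\nu}\|\nabla u_\mu\|_{L^2L^\infty}\\
&\lesssim\sum_{\mu\leq\nu}\Big(\frac\mu\nu\Big)^{\frac12}\mu^{\frac n2-1}c_\mu ,
\end{split}
\]
which is summable in $\nu$.
\end{proof}

We come to \eqref{bil}. It depends on the following trilinear estimate, whose proof occupies the next two sections. Here $K\geq\l_0$ is a large constant depending only on the bounds in \eqref{hyp}.

\begin{prop}\label{tri}
Let $\mu\geq\l_0$ and $\l\geq K\mu$, and let $\sigma_0,\sigma_1,\sigma_2$ be any signs. Suppose that $w$ has spectrum in $\{\mu/4\leq|\xi|\leq4\mu\}$, that $v$ is at frequency $\l$, and that $\psi\in\cT_\l^{\sigma_2}$. Then
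\begin{equation}\label{trilin}
\Big|\int_I\la wv,\psi\ra dt\Big|\lesssim\tau_\mu\Theta_\mu\|w\|_{X_\mu^{\sigma_0}}\big(\|v\|_{V_{\sigma_1}}+\l^{-\gamma}\|v\|_{L^2L^q}\big).
\end{equation}
\end{prop}

The seminorm in \eqref{bil} is defined by
\[
[u]=T^\delta\|u\|_X\quad\text{in Theorem~\ref{main}},\qquad[u]=\sum_\l\tau_\l^{\frac12}\Theta_\l c_\l(u)\quad\text{in Theorem~\ref{endpoint}},
\]
where $0<2\delta<\min\{\frac14,s-s_n\}$. It has the properties listed in the introduction, by Proposition~\ref{lin}, Lemma~\ref{inv}(b) and dominated convergence.

\begin{prop}
The estimate \eqref{bil} holds.
\end{prop}

\begin{proof}
Let $w,w'$ be components of $\nabla u,\nabla u'$. Put $c_\mu=c_\mu(u)$ and $c'_\nu=c_\nu(u')$, and normalize $\|f\|_\cF=1$. We show that for each $\mu$
\begin{equation}\label{dy}
\Big\|\sum_{\nu\geq\mu}fw_\mu w'_\nu\Big\|_Y\lesssim\tau_\mu\Theta_\mu c_\mu\,\|W_\nu c'_\nu\|_{\ell^r(\nu\geq\mu)} .
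\end{equation}
The terms with $\nu<\mu$ are symmetric. The sum of \eqref{dy} over $\mu$ is $O([u][u'])$. For Theorem~\ref{main} this follows from $\tau_\mu\leq(T\mu)^{2\delta}$, and for Theorem~\ref{endpoint} from $\tau_\mu\leq(\tau_\mu\tau_\nu)^{1/2}$.

{\bf Case 1}: $\mu\leq\nu<32K\mu$. By Corollary~\ref{cor}, $H=w_\mu w'_\nu$ has $L^1L^2$ norm $O(\tau_\mu\Theta_\mu c_\mu c'_\nu)$. By \eqref{L1L2} and Bernstein's inequality,
\[
\|fH\|_Y\lesssim\Big(W_\nu\|S_{\leq\nu}f\|_{L^\infty}+\nu^{\frac n2}\sum_{\nu'>\nu}W_{\nu'}\|f_{\nu'}\|_{L^\infty L^2}\Big)\|H\|_{L^1L^2}\lesssim W_\nu\|H\|_{L^1L^2}.
\]

For $\nu\geq32K\mu$ we split $fw'_\nu$ by means of $\tS_\nu$.

{\bf Case 2}: the term $w_\mu(1-\tS_\nu)(fw'_\nu)$. Only the pieces $f_{\nu'}$ with $\nu'\geq\nu/8$ contribute. By \eqref{L1L2}, Corollary~\ref{cor} and \eqref{tau}, its $Y$ norm is at most a constant times
\[
\|w_\mu\|_{L^2L^\infty}\|w'_\nu\|_{L^2L^\infty}\sum_{\nu'\geq\nu/8}W_{\nu'}\|f_{\nu'}\|_{L^\infty L^2}
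\lesssim\tau_\mu\Theta_\mu c_\mu\Big(\frac\mu\nu\Big)^{\frac12}\nu^{\frac n2-1}c'_\nu .
\]
This can be summed in $\nu$.

{\bf Case 3}: the term $w_\mu v$ with $v=\tS_\nu(fw'_\nu)$. Its output frequencies satisfy $\nu/32\leq\l\leq32\nu$, so it suffices to prove
\[
\|S_\l(w_\mu v)\|_{Y_\l}\lesssim\tau_\mu\Theta_\mu c_\mu c'_\nu .
\]
If $\mu<\l_0$ this follows from $\|w_\mu v\|_{L^1L^2}\lesssim Tc_\mu c'_\nu$. In general
\[
\l^{-\frac12}\|w_\mu v\|_{L^1L^2}\lesssim T^{\frac12}\mu^{\frac n2-1}c_\mu c'_\nu,
\]
which takes care of the first part of the $Y_\l$ norm.

For the second part, split $w_\mu$ and $w'_\nu$ into half-waves by Proposition~\ref{lin}. The corresponding pieces $v^\pm$ of $v$ satisfy
\[
\|v^\pm\|_{V_\pm}+\l^{-\gamma}\|v^\pm\|_{L^2L^q}\lesssim c'_\nu,
\]
by the definition of $\cF$ and Lemmas~\ref{inv} and~\ref{str}. By Lemma~\ref{inv}, $S_\l$ maps test functions to bounded multiples of test functions. Thus \eqref{trilin} applies and gives the required bound.
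\end{proof}

\section{Angular multipliers and the normal form}\label{sec:nf}

Fix $\mu,\l$ and the three signs as in Proposition~\ref{tri}. We write $\zeta$ for the low frequency and $\xi$ for the high one. With $\varsigma=\sigma_0\sigma_1$, the relevant directions are
\[
\theta=\varsigma\zeta/|\zeta|,\qquad\theta'=\xi/|\xi| .
\]
Given $d$, we abbreviate $\alpha=\alpha(\mu,d)$ and $N=N(\mu,d)$. Note that $\alpha^2\mu\geq1$. Let $\cM_d$ be the class of symbols
\[
m(\zeta,\xi)=\Phi\Big(\frac{|\zeta|}\mu,\frac{|\xi|}\l,\theta',z\Big),\qquad z=\frac{\theta-\theta'}\alpha .
\]
Here $\Phi$ is smooth, with bounds independent of $\mu,\l,d$, and is supported in a fixed compact subset of $[\frac18,8]\times[2^{-9},2^9]\times\R^n\times\R^n$. We define $B_m$ and its partial adjoint by
\[
\begin{gathered}
B_m(w,v)=(2\pi)^{-2n}\int e^{ix(\zeta+\xi)}m(\zeta,\xi)\hat w(\zeta)\hat v(\xi)\,d\zeta d\xi,\\
\la B_m(w,v),\psi\ra=\la w,B_m^*(v,\psi)\ra .
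\end{gathered}
\]

On the support of $m_\omega=m\chi^\alpha_\omega(\xi)$, the frequencies $\varsigma\zeta$, $\xi$ and $\zeta+\xi$ all lie in $\alpha$-sectors around $\omega$. The symbol $m_\omega$ is a bump function adapted to a product of two boxes, of sizes $\mu\times(\alpha\mu)^{n-1}$ and $\l\times(\alpha\l)^{n-1}$. Therefore
\begin{equation}\label{ker}
\begin{gathered}
B_{m_\omega}(w,v)(x)=\int\mathcal K_\omega(y,y')w(x-y)v(x-y')\,dydy',\\
\int|\mathcal K_\omega|\,(1+\alpha\mu|y|+\alpha\l|y'|)^2\,dydy'\lesssim1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{B}
Let $m\in\cM_d$. Then

a) $\|B_m^*(v,\psi)\|_{E_{\mu,d}}\lesssim N\|v\|_2\|\psi\|_2$.

b) $\|B_m(w,v)\|_2\lesssim N^{\frac2p}\|w\|_p\|v\|_2$ for $p=2$ and $p=q$.

c) If $d_0\leq d$, $b$ is a coefficient and $\psi$ has spectrum in $\cA_\l$, then
\[
|\la b^{(\l)}B_m(w,v),\psi\ra|\lesssim N^{\frac2q}\|w\|_q\;N(\l,d_0)^{\frac2q-1}\|v\|_q\;\|\psi\|_{E_{\l,d_0}}.
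\]
\end{lemma}

\begin{proof}
a) Let $v_\omega,\psi_\omega$ be the Fourier restrictions of $v,\psi$ to the sectors associated with $m_\omega$. By \eqref{ker},
\[
\|B^*_{m_\omega}(v,\psi)\|_1\lesssim\|v_\omega\|_2\|\psi_\omega\|_2 .
\]
This function has its spectrum in an $\alpha$-sector within $\cA_\mu$. We sum using \eqref{Esum}, Cauchy-Schwarz and the bounded overlap of the sectors.

b) This follows from (a) and \eqref{Ebern} by duality.

c) Put $\alpha_0=\alpha(\l,d_0)$, so that $\alpha_0\leq\alpha$. Each function $\overline{b^{(\l)}}\chi^{\alpha_0}_{\omega'}(D)\psi$ has its spectrum in an $\alpha_0$-sector, and hence interacts with $O(1)$ of the $m_\omega$. By \eqref{ker} and Bernstein's inequality in the sector of $w$,
\[
\|B_{m_\omega}(w,v)\|_q\lesssim N^{\frac2q}\|w\|_q\|v\|_q .
\]
We conclude by H\"older's inequality and \eqref{Ebern}.
\end{proof}

If a smooth function $Z$ on the sphere is extended smoothly to $\R^n$, then
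\begin{equation}\label{diff}
\frac{Z(\theta)-Z(\theta')}\alpha=\int_0^1Z'(\theta'+\varrho\alpha z)z\,d\varrho
\end{equation}
is a smooth function of $(\theta',z)$, uniformly in $\alpha$. This is the source of the cancellation in the next lemma.

\begin{lemma}\label{tang}
Let $\kappa$ be smooth and homogeneous of degree one, let $\kappa_0(\zeta)=\varsigma\kappa(\varsigma\zeta)$, and let $m\in\cM_d$. Then $\kappa_0(\zeta)\p_{\zeta_j}m$ and $\kappa(\xi)\p_{\xi_j}m$ belong to $\alpha^{-1}\cM_d$, and their sum belongs to $\cM_d$.
\end{lemma}

\begin{proof}
Let $Z(\theta)=\kappa(\theta)(\mathrm e_j-\theta_j\theta)$, with $\mathrm e_j$ the $j$-th coordinate vector. The first vector field multiplies $|\zeta|$ by $\kappa(\theta)\theta_j$ and sends $\theta$ to $Z(\theta)$. The second multiplies $|\xi|$ by $\kappa(\theta')\theta'_j$ and sends $\theta'$ to $Z(\theta')$. So a factor $\alpha^{-1}$ arises only from $z$, which the sum of the two fields sends to the expression \eqref{diff}.
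\end{proof}

The resonance function is
\[
\Omega=a^{\sigma_2}(\zeta+\xi)-a^{\sigma_0}(\zeta)-a^{\sigma_1}(\xi)=\sigma_2|\zeta+\xi|_g-\sigma_0|\zeta|_g-\sigma_1|\xi|_g .
\]
If $\sigma_1\neq\sigma_2$ and $K$ is large, then $|\Omega|\approx\l$. If $\sigma_1=\sigma_2$, then
\begin{equation}\label{Om}
\Omega=-\sigma_0\,\frac{|\zeta|_g|\xi|_g}{|\zeta+\xi|_g+|\xi|_g+\varsigma|\zeta|_g}\,\Big|\frac\theta{|\theta|_g}-\frac{\theta'}{|\theta'|_g}\Big|_g^2,\qquad|\Omega|\approx\mu|\theta-\theta'|^2 .
\end{equation}
Accordingly we call $m\in\cM_d$ \emph{nonresonant} in the following two situations:

(i) $\sigma_1=\sigma_2$, $d\leq\mu$, and $|z|\geq1$ on the support of $m$;

(ii) $\sigma_1\neq\sigma_2$ and $d=\l$.

In both, $|\Omega|\approx d$ on the support of $m$. Moreover $\Omega/d$ is a uniformly smooth function of the matrix $g$ and of the arguments of $\Phi$. In (i) this follows from \eqref{diff} and \eqref{Om}, and in (ii) it is clear because $\alpha=1$. Expanding in $g$ as in \eqref{sep}, we obtain
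\[
\frac m\Omega=\frac1d\sum_\ell\beta_\ell(t,x)\,\tilde m_\ell(\zeta,\xi),
\]
with coefficients $\beta_\ell$ and rapidly decreasing $\tilde m_\ell\in\cM_d$. The normal form operator is
\[
\cC(w,v)=\frac1d\sum_\ell\beta_\ell^{(\l)}B_{\tilde m_\ell}(w,v).
\]
All three bounds of Lemma~\ref{B} hold for $d\,\cC$ in place of $B_m$, with $b=1$ in (c).

\begin{prop}\label{nf}
Let $m\in\cM_d$ be nonresonant. There are bilinear operators $\cE=\cE(t)$ satisfying
\[
\|\cE(w,v)\|_2\lesssim h(t)\frac Nd\|w\|_2\|v\|_2
\]
such that, for all $w,v\in C(I;L^2)$ with $L^{\sigma_0}w,L^{\sigma_1}v\in L^1L^2$,
\begin{equation}\label{nfid}
B_m(w,v)=\cC(L^{\sigma_0}w,v)+\cC(w,L^{\sigma_1}v)-L^{\sigma_2}\cC(w,v)+\cE(w,v).
\end{equation}
\end{prop}

\begin{proof}
We write $\equiv$ for equality modulo bilinear operators whose norm from $L^2\times L^2$ to $L^2$ is $O(hN)$. By Lemma~\ref{B}(b), $hB_m\equiv0$ for every $m\in\cM_d$. The main step is to show that for every $m\in\cM_d$, nonresonant or not,
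\begin{equation}\label{leib}
A^{\sigma_2}B_m(w,v)-B_m(A^{\sigma_0}w,v)-B_m(w,A^{\sigma_1}v)\equiv B_{\Omega m}(w,v).
\end{equation}
On the right the symbol depends on $(t,x)$ and is inserted in the integral defining $B$.

In the first term we may replace $A^{\sigma_2}$ by $\Op(a^{\sigma_2})$. This produces exactly the symbol $a^{\sigma_2}(t,x,\zeta+\xi)m$. In the other two, \eqref{Atrunc} allows us to use $\Op_\mu(a^{\sigma_0})$ and $\Op_\l(a^{\sigma_1})$. Since $a^{\sigma_0}(\zeta)=\varsigma a^{\sigma_1}(\varsigma\zeta)$, the expansion \eqref{sep} reduces us to $a^{\sigma_1}=b\kappa$ and $a^{\sigma_0}=b\kappa_0$, with $\kappa_0$ as in Lemma~\ref{tang}.

We expand $b^{(\mu)}(x-y)$ to first order in \eqref{ker}:
\[
B_m(b^{(\mu)}\kappa_0(D)w,v)=b^{(\mu)}B_{\kappa_0m}(w,v)-i\nabla_xb^{(\mu)}\cdot B_{\kappa_0\nabla_\zeta m}(w,v)+\sum_\omega R_\omega,
\]
where $R_\omega$ is given by
\[
\int\mathcal K_\omega\,\big[b^{(\mu)}(x-y)-b^{(\mu)}(x)+y\cdot\nabla_xb^{(\mu)}(x)\big](\kappa_0(D)w)(x-y)\,v(x-y')\,dydy' .
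\]
The spectrum of $b^{(\mu)}$ lies in $\{|\xi|\leq2\alpha\mu\}$. Hence $R_\omega$ depends only on the Fourier restrictions $w_\omega,v_\omega$ of $w,v$ to $\alpha$-sectors around $\varsigma\omega$ and $\omega$, and its own spectrum lies in an $\alpha$-sector around $\omega$. The bracket is $O(h|y|^2)$, so \eqref{ker} gives
\[
\|R_\omega\|_2\lesssim h(\alpha\mu)^{-2}\|\kappa_0(D)w_\omega\|_\infty\|v_\omega\|_2\lesssim\frac{hN}{\alpha^2\mu}\|w\|_2\|v_\omega\|_2 .
\]
By orthogonality, $\sum R_\omega\equiv0$. Next, $\kappa_0m\in\mu\cM_d$ and $\kappa_0\nabla_\zeta m\in\alpha^{-1}\cM_d$, with $\alpha^{-1}\leq\mu^{1/2}$. So \eqref{trunc} lets us remove the truncation of $b$, and we arrive at
\[
B_m(b^{(\mu)}\kappa_0(D)w,v)\equiv bB_{\kappa_0m}(w,v)-i\nabla_xb\cdot B_{\kappa_0\nabla_\zeta m}(w,v).
\]

The same argument applies to $b^{(\l)}(x-y')$. The remainders are now bounded by $hN(\alpha^2\l)^{-1}\|w\|_2\|v_\omega\|_2$, and we get
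\[
B_m(w,b^{(\l)}\kappa(D)v)\equiv bB_{\kappa m}(w,v)-i\nabla_xb\cdot B_{\kappa\nabla_\xi m}(w,v).
\]
By Lemma~\ref{tang} the sum of the two gradient terms is $\equiv0$. This proves \eqref{leib}.

Now apply \eqref{leib} to each $\tilde m_\ell$, and use \eqref{Lcom} to commute $L^{\sigma_2}$ with $\beta_\ell^{(\l)}$. The result is
\[
d\big(\cC(Lw,v)+\cC(w,Lv)-L\cC(w,v)\big)\equiv\sum_\ell\beta_\ell^{(\l)}B_{\Omega\tilde m_\ell}(w,v).
\]
By \eqref{sep} and Lemma~\ref{B}(b), $B_{\Omega\tilde m_\ell}$ has norm $O(\l N)$, with rapid decay in $\ell$. Thus \eqref{trunc} permits the replacement of $\beta_\ell^{(\l)}$ by $\beta_\ell$. After this the right hand side equals $dB_m(w,v)$.
\end{proof}

\section{Proof of the trilinear estimate \eqref{trilin}}\label{sec:tri}

We normalize the two norms on the right of \eqref{trilin} to be $1$. Then $w$, $v$ and $\psi$ are bounded in $L^\infty L^2$. If $T\mu\leq1$, the integral is $O(T\mu^{n/2})$ by Bernstein's inequality, which suffices by \eqref{tau}. From now on $T\mu>1$.

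Let $d_0$ be the modulation of $\psi$ if it is of sector type, and $d_0=1$ otherwise. Let $d_*$ be the least dyadic number with $d_*\geq\max\{d_0,T^{-1}\}$. The contribution of modulation $d$ will be measured by
\[
\Lambda(d)=\frac{N(\mu,d)}{\min\{d,\mu\}}=\mu^{\frac n2-1}\alpha(\mu,d)^{\frac{n-5}2}.
\]
Since $d_*\geq T^{-1}$ and $T\mu>1$, we have
\begin{equation}\label{sum}
\Lambda(d_*)+\Lambda(\l)+\sum_{d_*<d\leq\mu}\Lambda(d)\lesssim\tau_\mu\Theta_\mu .
\end{equation}
Indeed, the smallest $d$ dominates when $n=4$, all terms are equal when $n=5$, and the largest $d$ dominates when $n\geq6$. Lemma~\ref{str} and \eqref{num} give
\begin{gather}
N(\mu,d)^{\frac2q}\|w\|_{L^2L^q}\lesssim\min\{d,\mu\}^{\frac12}\Lambda(d),\qquad N(\mu,d)\leq d\Lambda(d),\label{wb}\\
N(\l,d_0)^{\frac2q-1}\|v\|_{L^2L^q}\lesssim\min\{d_0,\l\}^{-\frac12}.\label{vb}
\end{gather}

Choose a radial cutoff $\chi$ supported in $\{2^{-9}\leq|\xi|\leq2^9\}$ and equal to $1$ on $\{2^{-8}\leq|\xi|\leq2^8\}$. Define
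\[
m_{\leq d}=\tilde s(\zeta/\mu)\chi(\xi/\l)\varphi\Big(\frac{\theta-\theta'}{2\alpha(\mu,d)}\Big),\qquad m_d=m_{\leq d}-m_{\leq d/2}.
\]
Both symbols are in $\cM_d$, and $B_{m_{\leq d}}(w,v)=wv$ when $d\geq\mu$. We decompose $wv$ according to the symbol
\[
\begin{array}{ll}
m_{\leq d_*}&\text{if }d_*\geq\mu,\\[2pt]
m_{\leq d_*}+\sum_{d_*<d\leq\mu}m_d\qquad&\text{if }d_*<\mu\text{ and }\sigma_1=\sigma_2,\\[2pt]
m_{\leq\l}&\text{if }d_*<\mu\text{ and }\sigma_1\neq\sigma_2 .
\end{array}
\]
Every piece other than $m_{\leq d_*}$ is nonresonant. By \eqref{sum} it is enough to show that each piece $m\in\cM_d$ satisfies
\begin{equation}\label{piece}
\Big|\int_I\la B_m(w,v),\psi\ra dt\Big|\lesssim\Lambda(d).
\end{equation}

{\bf Case 1}: $m=m_{\leq d_*}$. If $d_*\leq2T^{-1}$, Lemma~\ref{B}(b) and \eqref{wb} give the bound
\[
T^{\frac12}d_*^{\frac12}\Lambda(d_*)\lesssim\Lambda(d_*).
\]
Otherwise $d_*=d_0$ and $\psi$ is of sector type. Then Lemma~\ref{B}(c), \eqref{wb} and \eqref{vb} give the bound
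\[
\min\{d_0,\mu\}^{\frac12}\min\{d_0,\l\}^{-\frac12}\Lambda(d_0)\leq\Lambda(d_0).
\]

{\bf Case 2}: $m\in\cM_d$ is nonresonant. Here $d_0<d$ and $d_0<\mu$. We write $N=N(\mu,d)$ and $\Lambda=\Lambda(d)$. Using Lemma~\ref{V}(a), set $v'=v_{<d}$. Set $\psi'=\psi_{<d}$ if $\psi$ is of wave type, and $\psi'=\psi$ if it is of sector type. The differences $v-v'$ and $\psi-\psi'$ are $O(d^{-1/2})$ in $L^2L^2$. By Lemma~\ref{B}(b) and \eqref{wb} they contribute $O(\Lambda)$ to \eqref{piece}.

For both types we can write $L\psi'=\psi_1+\psi_2$, with $\psi_2=0$ for the wave type, so that
\begin{equation}\label{prime}
\begin{gathered}
\|v'\|_{L^\infty L^2}+\|\psi'\|_{L^\infty L^2}+\|\psi_2\|_{L^1L^2}\lesssim1,\\
\|Lv'\|_{L^\infty L^2}+\|\psi_1\|_{L^\infty L^2}\lesssim d .
\end{gathered}
\end{equation}
We pair \eqref{nfid} with $\psi'$ and integrate by parts:
\begin{equation}\label{ibp}
\begin{split}
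\int_I\la B_m(w,v'),\psi'\ra dt={}&i\la\cC(w,v'),\psi'\ra\Big|_0^T+\int_I\la\cE(w,v'),\psi'\ra-\la\cC(w,v'),\psi_2\ra\,dt\\
&+\int_I\la\cC(w,Lv'),\psi'\ra dt\\
&-\int_I\la\cC(w,v'),\psi_1\ra dt\\
&+\int_I\la\cC(Lw,v'),\psi'\ra dt .
\end{split}
\end{equation}
The four lines on the right are called terms I to IV.

{\bf Case 2, term I.} By Lemma~\ref{B}(b) with $p=2$, Proposition~\ref{nf} and \eqref{prime}, this is $O(N/d)$, and hence $O(\Lambda)$. The function $h$ enters only through its integral.

{\bf Case 2, term II.} We use Lemma~\ref{B}(b) with $p=q$, together with \eqref{wb} and $\|Lv'\|_{L^2L^2}\lesssim d^{1/2}$. The resulting bound is $d^{-1}\cdot d^{1/2}\Lambda\cdot d^{1/2}=\Lambda$.

{\bf Case 2, term III.} For the wave type we have $\|\psi_1\|_{L^2L^2}\lesssim d^{1/2}$, and we argue as for term II. For the sector type we have $\|\psi_1\|_{L^\infty E_{\l,d_0}}\leq d_0$, and we write $v'=v-v_{>d}$. By Lemma~\ref{B}(c), \eqref{wb} and \eqref{vb}, the function $v$ contributes at most a constant times
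\[
d^{-1}\cdot d^{\frac12}\Lambda\cdot d_0^{-\frac12}\cdot d_0\leq\Lambda .
\]
By Lemma~\ref{B}(b), the function $v_{>d}$ contributes at most a constant times
\[
d^{-1}\cdot d^{\frac12}\Lambda\cdot d^{-\frac12}\cdot d_0\leq\Lambda .
\]

{\bf Case 2, term IV.} This is the term for which the sector type was introduced. Stars denote adjoints with respect to the first argument, as for $B_m$. The term equals
\[
\int_I\la L^{\sigma_0}w,\Psi\ra dt,\qquad\Psi=\cC^*(v',\psi').
\]
We claim that $\Psi$ is $O(N/d)$ times a function of sector type in $\cT^{\sigma_0}_\mu$, with modulation $d$.

The function $\Psi$ is continuous in $L^2$ and has spectrum in $\cA_\mu$. By Lemma~\ref{B}(a),
\[
\|\Psi\|_{L^\infty E_{\mu,d}}\lesssim N/d .
\]
To find its equation, apply \eqref{ibp} with $w$ replaced by an arbitrary smooth function compactly supported in $(0,T)\times\R^n$. This shows that $L^{\sigma_0}\Psi=\Psi_1+\Psi_2$, where
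\[
\begin{split}
\Psi_1&=B_m^*(v',\psi')-\cC^*(Lv',\psi')+\cC^*(v',\psi_1),\\
\Psi_2&=\cC^*(v',\psi_2)-\cE^*(v',\psi').
\end{split}
\]
The function $\Psi_1$ has spectrum in $\cA_\mu$. Lemma~\ref{B}(a), Proposition~\ref{nf} and \eqref{prime} give
\[
\|\Psi_1\|_{L^\infty E_{\mu,d}}\lesssim N=d\cdot\frac Nd,\qquad\|\Psi_2\|_{L^1L^2}\lesssim\frac Nd .
\]
This proves the claim. By Definition~\ref{test}, term IV is bounded by a constant times
\[
\frac Nd\|L^{\sigma_0}w\|_{Y_\mu}\leq\Lambda .
\]

This establishes \eqref{piece} and Proposition~\ref{tri}, and with it Theorems~\ref{main} and~\ref{endpoint}. \qed

\section{Optimality of the exponents}\label{sec:opt}

We close by testing Theorem~\ref{endpoint} on the equation $\Box u=(\p_tu)^2$ in Minkowski space. The mechanism, concentration along a light ray, is that of Lindblad \cite{L}. Let $\cH$ now have the norm
\[
\big\|W_\l(\l\|S_\l\phi_0\|_2+\|S_\l\phi_1\|_2)\big\|_{\ell^r},\qquad W_\l=\l^{s-1}(1+\ln\l)^\beta,
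\]
with arbitrary $s,\beta\in\R$ and $1\leq r<\infty$. For free waves $u,u'$ let $\mathcal U$ solve
\[
\Box\,\mathcal U=\p_tu\,\p_tu',\qquad\mathcal U[0]=0 .
\]
This is the polarized quadratic Picard iterate, which is bounded whenever the flow map is $C^2$ at the origin.

\begin{prop}
Let $n\geq4$ and $T>0$. Suppose that
\[
\|\mathcal U[T]\|_\cH\lesssim\|u[0]\|_\cH\|u'[0]\|_\cH
\]
for all Schwartz data. Then $(\Theta^*_\l/W_\l)\in\ell^{r'}$, where $\Theta^*_\l=\Theta_\l$ for $n\neq5$ and $\Theta_\l^*=\l^{3/2}(1+\ln\l)^{1/2}$ for $n=5$.
\end{prop}

In particular the bound fails in $B^{s_n}_{2,r}\times B^{s_n-1}_{2,r}$ for $r>1$, which includes $H^{s_n}\times H^{s_n-1}$. For $n=5$ it fails for $r=1$ as well.

\begin{proof}
By bilinearity we may use complex waves. Take
\[
\p_tu=e^{it|D|}f,\qquad\p_tu'=e^{it|D|}(e^{i\l x_1}\eta),
\]
where $\hat f\in C_0^\infty(\{|\xi|>2\})$ and $\hat\eta\in C_0^\infty(\R^n)$. Then
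\[
(\p_t+i|D|)\,\mathcal U(T)=\int_0^Te^{i(T-t)|D|}(\p_tu\,\p_tu')\,dt .
\]
As $\l\to\infty$ we have $|\l\mathrm e_1+\xi|-\l\to\xi_1$ locally uniformly. So the last expression, multiplied by $e^{-i\l(x_1+T)}$, converges in $L^2$ to $(\eta J)(x+T\mathrm e_1)$, where
\[
J(y)=\int_0^T\p_tu(t,y-t\mathrm e_1)\,dt .
\]
Both $u'[0]$ and $\mathcal U[T]$ have spectrum within a bounded distance of $\l\mathrm e_1$, so the weight $W_\l$ cancels from the assumed bound. We obtain $\|\eta J\|_2\lesssim\|u[0]\|_\cH\|\eta\|_2$ for a dense set of $\eta$. Therefore
\[
|J(0)|=(2\pi)^{-n}\Big|\int\hat f(\xi)H(\xi)\,d\xi\Big|\lesssim\big\|W_\mu\|f_\mu\|_2\big\|_{\ell^r},\qquad H(\xi)=\int_0^Te^{it(|\xi|-\xi_1)}dt .
\]
By duality, the sequence $W_\mu^{-1}\|H\|_{L^2(|\xi|\approx\mu)}$ lies in $\ell^{r'}$.

For $T^{-1}\ll d\ll\mu$, the set $\{|\xi|\approx\mu,\ |\xi|-\xi_1\approx d\}$ has measure $\approx N(\mu,d)^2$. The mean of
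\[
|H|^2=\frac{4\sin^2\big(T(|\xi|-\xi_1)/2\big)}{(|\xi|-\xi_1)^2}
\]
over this set is $\approx d^{-2}$. Hence, for large $\mu$ and with constants depending on $T$,
\[
\|H\|^2_{L^2(|\xi|\approx\mu)}\gtrsim\sum_{T^{-1}\ll d\ll\mu}\Lambda(d)^2\approx(\Theta_\mu^*)^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} A.~P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem{FK} D.~Foschi and S.~Klainerman, \emph{Bilinear space-time estimates for homogeneous wave equations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 211--274.

\bibitem{GJT} C.~Gavrus, C.~Jao, and D.~Tataru, \emph{Wave maps on $(1+2)$-dimensional curved spacetimes}, Anal. PDE \textbf{14} (2021); arXiv:1810.05632.

\bibitem{G} D.-A. Geba, \emph{A remark on an equation of wave maps type with variable coefficients}, Math. Res. Lett. \textbf{16} (2009).

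\bibitem{GT} D.-A. Geba and D.~Tataru, \emph{Gradient NLW on curved background in $4+1$ dimensions}, Int. Math. Res. Not. (2008); arXiv:0802.3870.

\bibitem{HHK} M.~Hadac, S.~Herr, and H.~Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{KT} S.~Klainerman and D.~Tataru, \emph{On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. \textbf{12} (1999), 93--116.

\bibitem{KoT} H.~Koch and D.~Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{L} H.~Lindblad, \emph{Counterexamples to local existence for semi-linear wave equations}, Amer. J. Math. \textbf{118} (1996), 1--16.

\bibitem{LW} M.~Liu and C.~Wang, \emph{Concerning ill-posedness for semilinear wave equations}, arXiv:1811.00929.

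\bibitem{PS} G.~Ponce and T.~Sideris, \emph{Local regularity of nonlinear wave equations in three space dimensions}, Comm. Partial Differential Equations \textbf{18} (1993), 169--177.

\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{Sm} H.~F. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier \textbf{48} (1998), 797--835.

\bibitem{St} J.~Sterbenz, \emph{Global regularity for general non-linear wave equations I. $(6+1)$ and higher dimensions}, Comm. Partial Differential Equations \textbf{29} (2004); arXiv:math/0402193.

\bibitem{T5} D.~Tataru, \emph{On the equation $\Box u=|\nabla u|^2$ in $5+1$ dimensions}, Math. Res. Lett. \textbf{6} (1999), 469--485.

\bibitem{T3} D.~Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. \textbf{15} (2002), 419--442.

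\bibitem{Z} Y.~Zhou, \emph{On the equation $\Box\phi=|\nabla\phi|^2$ in four space dimensions}, Chinese Ann. Math. Ser. B \textbf{24} (2003), 293--302.

\end{thebibliography}
\end{document}
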